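\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\fie}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eF}{\mathcal{F}}
\newcommand{\eG}{\mathcal{G}}
\newcommand{\eI}{\mathcal{I}}
\newcommand{\eK}{\mathcal{K}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\eQ}{\mathcal{Q}}
\newcommand{\Shat}{\widehat S}
\newcommand{\Xhat}{\widehat X}
\newcommand{\Yhat}{\widehat Y}
\newcommand{\isom}{\cong}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
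\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}{\paragraph{Proof}}{\hfill$\square$\par\medskip}
\newenvironment{pfof}[1]{\paragraph{Proof of #1}}{\hfill$\square$\par\medskip}

\title{Kulikov surfaces are determined by their\\ fundamental group and geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a minimal complex surface with the fundamental group of a Kulikov surface is itself a Kulikov surface as soon as $p_g=0$ or $K^2\le11$. We also construct a surface with this fundamental group, $p_g=1$ and $K^2=12$, so both bounds are optimal. This settles a conjecture raised by Chan and Coughlan. The main tool is the inequality $K^2\ge\min(6\chi,12)$ for minimal surfaces whose fundamental group is virtually $\ZZ^6$.
\end{abstract}

\section{Introduction}
In 2004, Kulikov \cite{Kul} found minimal surfaces of general type with $p_g=0$ and $K^2=6$ among the $(\ZZ/3)^2$-covers of the plane branched along six lines. Chan and Coughlan \cite{CC} then described these surfaces as free quotients of hypersurfaces in a product of three Fermat cubics, and computed their fundamental group $\Gam$, which is an extension of $(\ZZ/3)^3$ by $\ZZ^6$. Adapting the work of Bauer and Catanese on Burniat surfaces \cite{BC}, they proved that a compact complex surface homotopy equivalent to a Kulikov surface is a Kulikov surface.

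In the introduction of \cite{CC} they raise the conjecture that the fundamental group alone is enough. The difficulty is that $\Gam$ provides a map from an \'etale cover of the surface to an abelian threefold, but gives neither the degree of this map nor the class of its image. In \cite{CC} both are read off from the homotopy equivalence. The later theory of Inoue type manifolds \cite{BC2} likewise needs a hypothesis on the homology of the cover. In this paper we find the exact range in which the conjecture holds.

Section \ref{sec!kulikov} recalls the Kulikov surfaces and collects the properties of $\Gam$ that we need. In Section \ref{sec!severi} we study surfaces of small degree with an \'etale cover mapping to an abelian threefold. The following consequence does not involve $\Gam$, and applies for instance to the fundamental group of a primary Burniat surface:
\begin{thm}\label{thm!rank6}
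Let $S$ be a minimal compact complex surface whose fundamental group contains $\ZZ^6$ with finite index. Then $S$ is of general type and
\[K_S^2\ge\min(6\chi(\Oh_S),12).\]
If $K_S^2=6$, the canonical model of $S$ is a free quotient of an ample divisor in an abelian threefold.
\end{thm}
The general bound for surfaces of maximal Albanese dimension is the Severi inequality $K^2\ge4\chi$, proved by Pardini \cite{Par}. Better bounds are known under assumptions on the Albanese map, see \cite[\S5.2]{MP}. The closest result is in the recent preprint \cite{Sev}: if $q=3$ and the Albanese map is birational onto its image, then $K^2\ge6\chi$, with equality exactly when the image has at most rational double points. We cannot assume birationality, and our proof does not use that result. Like Manetti \cite{Man}, who follows an idea of Severi, we analyse the locus where the global $1$-forms fail to generate the cotangent sheaf, separating the contracted curves from the others. We allow for $(-2)$-curves by working on the canonical model.

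In Section \ref{sec!main} we prove our main result:
\begin{thm}\label{thm!main}
Let $S$ be a minimal compact complex surface with $\pi_1(S)\isom\Gam$. The following are equivalent:
\begin{enumerate}
\item[(1)] $S$ is a Kulikov surface;
\item[(2)] $p_g(S)=0$;
\item[(3)] $K_S^2\le11$;
\item[(4)] $b_2(S)\le4$.
\end{enumerate}
\end{thm}
Thus every surface with $p_g=0$ and fundamental group $\Gam$ is a blow up of a Kulikov surface. Since $b_2\ge4$ for all surfaces with this group (Proposition \ref{prop!b2}), condition (4) recovers the theorem of \cite{CC}. When the numerical invariants are those of a Kulikov surface, even a surjection onto $\Gam$ is sufficient:
\begin{thm}\label{thm!quotient}
A minimal surface of general type with $p_g=0$ and $K^2\le6$ whose fundamental group surjects onto $\Gam$ is a Kulikov surface.
\end{thm}

Section \ref{sec!example} shows that the conjecture is false without a numerical hypothesis, and that neither (2) nor (3) can be relaxed:
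\begin{thm}\label{thm!example}
There is a minimal surface of general type with $\pi_1\isom\Gam$, $p_g=1$ and $K^2=12$.
\end{thm}

\section{The Kulikov surface and its fundamental group}\label{sec!kulikov}
\subsection{The Inoue-type construction}\label{sec!inoue}
We recall the description given in \cite[\S3.1, \S3.2, \S4.1]{CC}. Let $\omega=e^{2\pi i/3}$, $\eta=1/(1-\omega)$ and $E=\CC/\ZZ[\omega]$. With indices modulo $3$, the group $\Gam$ consists of the affine maps of $\CC^3$ given by
\begin{equation}\label{eqn!gamma}
z_i\mapsto\omega^{r_i}z_i+(r_{i-1}-r_i)\eta+\la_i,\qquad r_i\in\ZZ,\quad\la_i\in\ZZ[\omega].
\end{equation}
Its translation subgroup is $\La=\ZZ[\omega]^3$, and $G=\Gam/\La=(\ZZ/3)^3$ acts on $E^3$. If the $i$th factor is written as the cubic $a_i^3+b_i^3+c_i^3=0$, then $r=(r_1,r_2,r_3)\in G$ acts by
\begin{equation}\label{eqn!action}
(a_i:b_i:c_i)\mapsto(\omega^{r_{i-1}}a_i:\omega^{r_i-r_{i-1}}b_i:c_i).
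\end{equation}
The Kulikov surfaces are the quotients $\Xhat_t/G$ of the hypersurfaces
\begin{equation}\label{eqn!pencil}
\Xhat_t\colon(b_1b_2b_3=t\,c_1c_2c_3)\subset E^3,\qquad t\in\CC^*,\quad t^3\ne-1.
\end{equation}
They have $p_g=q=0$, $K^2=6$, $b_2=4$ and $\pi_1=\Gam$.

By a \emph{fixed point} we mean a point of $E^3$ with nontrivial stabiliser. By \eqref{eqn!gamma}, a nonzero $r\in G$ fixes a point if and only if all $r_i$ are nonzero. By \eqref{eqn!action}, at such a point $a_ic_i=0$ for each $i$. Hence $b_1b_2b_3\ne0$ at every fixed point. The points $a_1=a_2=a_3=0$ are fixed by $(1,1,1)$, and each $\Xhat_t$ with $t^3=-1$ contains some of them.

\subsection{Cohomology and complex structures}
Let $p_i\in H^2(E^3,\ZZ)=H^2(\La,\ZZ)$ be the pullback of the class of a point on the $i$th factor.

\begin{lemma}\label{lem!H2}
Restriction to $\La$ identifies $H^2(\Gam,\ZZ)/\Tors$ with the lattice spanned by $3p_1,3p_2,3p_3$.
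\end{lemma}
\begin{pf}
The six characters $\omega^{\pm r_i}$ of $G$ are distinct, so $H^2(\Gam,\QQ)=H^2(\La,\QQ)^G$ has basis $p_1,p_2,p_3$. The class $3p_i$ comes from $H^2(\Gam,\ZZ)=H^2_G(E^3,\ZZ)$, because it is the class of the invariant divisor $(a_i=0)$.

Conversely, suppose that $\sum d_ip_i$ comes from $H^2(\Gam,\ZZ)$. Let $\La_i$ be the $i$th summand of $\La$, and let $\gamma$ be the element \eqref{eqn!gamma} with $r_{i-1}=1$ and all other parameters zero. It commutes with $\La_i$, it translates $z_i$ by $\eta$, and $\gamma^3\in\La_i$. So $\La_i$ has index $3$ in $\langle\La_i,\gamma\rangle\isom\ZZ^2$. The restriction of our class to $\La_i$ extends to this group, hence $3$ divides $d_i$.
\end{pf}

\begin{prop}\label{prop!b2}
A compact complex surface $S$ with $\pi_1(S)\isom\Gam$ has $b_2(S)\ge4$.
\end{prop}
\begin{pf}
By Hopf's theorem $H_2(S,\ZZ)\to H_2(\Gam,\ZZ)$ is surjective. Dually, $H^2(\Gam,\ZZ)/\Tors$ is a primitive sublattice of $H^2(S,\ZZ)/\Tors$. If $b_2(S)\le3$ the two lattices coincide. By Lemma \ref{lem!H2} the intersection form is then given by a symmetric $3\times3$ matrix with zero diagonal. Such a matrix has even determinant, which contradicts Poincar\'e duality.
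\end{pf}

\begin{lemma}\label{lem!torus}
Let $S$ be a compact K\"ahler surface with $\pi_1(S)\isom\Gam$, and let $\Shat\to S$ be the cover corresponding to $\La$. For a suitable identification of the Galois group with $G$, there is an equivariant isomorphism $\Alb(\Shat)\isom E^3$.
\end{lemma}
\begin{pf}
The group $\Gam$ acts affinely on the universal cover $\La\otimes\RR$ of $\Alb(\Shat)$. This action agrees with \eqref{eqn!gamma} on $\La$, and so has the same linear part. As $H^1(G,\La\otimes\RR)=0$, the two actions agree after a change of origin. The complex structure commutes with $G$, so it is the standard one or its conjugate on each of the three factors.

It remains to show that these eight structures are equivalent. In the coordinates $w_i=z_i+\eta^2$, the group $\Gam$ consists of the maps
\[w_i\mapsto\omega^{r_i}w_i+r_{i-1}\eta+\la_i.\]
Since $\overline\eta=1-\eta$, the substitution $(w_i,w_{i+1})\mapsto(-\overline w_i,-w_{i+1})$ normalises $\Gam$, replacing $r_i$ by $-r_i$. It conjugates the complex structure on the $i$th factor only.
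\end{pf}

\section{Surfaces mapping to an abelian threefold}\label{sec!severi}
In this section $G$ is an arbitrary finite group.

\begin{thm}\label{thm!severi}
Let $S$ be a minimal surface of general type and $\Shat\to S$ a connected \'etale $G$-cover. Suppose that $G$ acts on an abelian threefold $T$, and that $f\colon\Shat\to T$ is an equivariant morphism whose image is an ample divisor.
\begin{enumerate}
\item[(1)] If $K_S^2\le11$, then $\chi(\Oh_S)=1$ and $K_S^2\ge6$.
\item[(2)] If $K_S^2=6$, then the Albanese map of $\Shat$ embeds its canonical model as an ample divisor in an abelian threefold.
\end{enumerate}
\end{thm}

\begin{rmk}\rm
The inequality $K^2\ge6\chi$ fails in large degree under these hypotheses. For double covers of a Kulikov surface branched in smooth curves of $|2nK|$, the ratio $K^2/\chi$ tends to $4$.
\end{rmk}

Put $k=K_S^2$ and $\Del=2k-12\chi(\Oh_S)$. We express $\Del$ in terms of the ramification of $f$, estimate this expression one curve at a time, and then go through the possible values of $k$. The Severi inequality \cite{Par} for $\Shat$ gives $k\ge4\chi(\Oh_S)$, and we assume throughout that $4\le k\le11$.

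\subsection{The ramification sheaf}
Let $\si\colon S\to Y$ be the map to the canonical model, and write $K=K_Y$, an ample Cartier divisor. The canonical model $\Yhat$ of $\Shat$ is an \'etale $G$-cover of $Y$, and $f$ factors through it. The sheaf $\Omega_{\Yhat/T}$ of relative K\"ahler differentials descends to a torsion sheaf $\eQ$ on $Y$. Let $Z$ be the Weil divisor whose multiplicity along a curve is the generic length of $\eQ$ there. Euler characteristics are multiplied by $|G|$ on passing to $\Yhat$, so we may compare them there. Local calculations are also made on $\Yhat$, in the analytic topology.

For a coherent sheaf $\eF$ on $Y$, put $\chi'(\eF)=\chi(\eF\otimes\omega_Y)$. We view an effective Weil divisor $P$ as the subscheme with ideal $\eI_P=\Oh_Y(-P)$, and define
\[\fie(P)=\chi'(\Oh_P)=KP+\chi(\Oh_P)=\chi(\Oh_Y)-\chi(\Oh_Y(P)).\]
The last equality is Serre duality. If $P$ and $P'$ have no common component, then
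\begin{equation}\label{eqn!union}
\fie(P+P')=\fie(P)+\fie(P')-\length(P\cap P').
\end{equation}

\begin{lemma}\label{lem!phi}
We have $\fie(P)\ge\frac12(KP-P^2)$. In particular $\fie(P)\ge\mu(KP)$, where
\[\mu(u)=\left\lceil\frac{u(k-u)}{2k}\right\rceil.\]
\end{lemma}
\begin{pf}
Let $P'=\lceil\si^*P\rceil$. Then $\si_*\Oh_S(P')=\Oh_Y(P)$, and $R^1\si_*\Oh_S(P')=0$ by relative Kawamata--Viehweg vanishing. Riemann--Roch gives $\fie(P)=\frac12(KP-P'^2)$. Finally $P'^2\le P^2\le(KP)^2/k$ by the Hodge index theorem.
\end{pf}

\begin{lemma}\label{lem!identity}
$\Del=\fie(Z)+\chi'(\eQ)$.
\end{lemma}
\begin{pf}
By \cite{BW}, $\si_*T_S=T_Y$, and the lengths of $R^1\si_*T_S$ and $\mathcal Ext^1(\Omega_Y,\Oh_Y)$ both equal the number of $(-2)$-curves on $S$. As $\Omega_Y$ has projective dimension at most $1$, Serre duality gives
\[\chi'(\Omega_Y)=\chi(T_Y)-\length\mathcal Ext^1(\Omega_Y,\Oh_Y)=\chi(T_S)=2k-10\chi(\Oh_S).\]
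Now consider the exact sequence
\[0\to\eK\to\Oh_{\Yhat}^{\oplus3}\xrightarrow{df}\Omega_{\Yhat}\to\Omega_{\Yhat/T}\to0.\]
The sheaf $\Omega_{\Yhat}$ is torsion free because $\Yhat$ is normal with hypersurface singularities, so $\eK$ is reflexive of rank $1$. Taking determinants on the smooth locus shows that $\eK\otimes\omega_{\Yhat}$ is the pullback of $\Oh_Y(Z)$. Hence
\[\chi'(\Omega_Y)=3\chi(\Oh_Y)-\chi(\Oh_Y(Z))+\chi'(\eQ),\]
and the lemma follows.
\end{pf}

\subsection{Horizontal and vertical curves}\label{sec!curves}
We call a component $C$ of $Z$ \emph{vertical} if $f$ contracts its preimage, and \emph{horizontal} otherwise. Near a general point of $C$ we choose coordinates $s,t$ with $C=(t=0)$, as follows.

If $C$ is horizontal, we take for $s$ a general linear coordinate on $T$. Then
\begin{equation}\label{eqn!horizontal}
\eQ=\Oh/(t^r)\,dt,
\end{equation}
where $r$ is the multiplicity of $C$ in $Z$.

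If $C$ is vertical, let $x_1,x_2,x_3$ be general linear coordinates on $T$ centred at the image point. They vanish to the same order $m\ge1$ along $C$, and we arrange that $x_1=t^m$. Let $n\ge m$ be the smaller of the orders of $\partial x_2/\partial s$ and $\partial x_3/\partial s$. Then
\begin{equation}\label{eqn!vertical}
\eQ=\Oh/(t^{m-1})\,dt\oplus\Oh/(t^n)\,ds.
\end{equation}

Summing over the vertical components, we define
\[R=\sum C,\quad H=\sum m_CC,\quad W=\sum n_CC,\quad A=H-R,\quad N=W-H.\]
The vertical part of $Z$ is $V=W+A$. Let $B$ be the reduced sum of the horizontal components, and write
\[Z=B+D+V,\qquad z=KZ,\quad b=KB,\quad d=KD,\quad v=KV.\]
Thus $D$ is effective and supported on $B$, and $z=b+d+v$.

A horizontal curve is not rational, so $\chi(\Oh_B)\le0$. A nonzero vertical divisor has negative square, since $f$ is generically finite. Using Lemma \ref{lem!phi}, we get
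\begin{equation}\label{eqn!basic}
\fie(B)\le b,\qquad\fie(P)>\tfrac12KP\quad\text{for vertical }P>0.
\end{equation}

The $2$-forms pulled back from $T$ define a subsystem of $|K_{\Shat}|$. Its fixed part descends to a divisor $Z_S$ on $S$ with $\si_*Z_S=Z$. Put $M=K_S-Z_S$.

\begin{lemma}\label{lem!gauss}
The divisor $M$ is nef and $M^2\ge1$. If $M^2=1$, the moving part of the above system has no base points. Moreover:
\begin{enumerate}
\item[(1)] $z\le k-3$, and $z\le k-5$ if $k\ge10$;
\item[(2)] if $b=0$, then $2z\le k-2$;
\item[(3)] $v\le5$, and $v\le2$ if $k\le6$.
\end{enumerate}
\end{lemma}
\begin{pf}
The moving part defines the composite of $f$ with the Gauss map of $f(\Shat)$. The Gauss map of an ample divisor dominates $\PP^2$ \cite[\S4.4]{BL}. The degree of the composite is therefore positive, and it is at most $|G|M^2$ minus the number of base points. This number is a multiple of $|G|$, which gives the first assertions.

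We have $K_SM=k-z$, $K_SM\equiv M^2\bmod2$ and $(K_SM)^2\ge kM^2$. These imply $K_SM\ge3$, and $K_SM\ge5$ if $k\ge10$, which is (1). If $b=0$ and $Z\ne0$, then $0>Z^2\ge Z_S^2=2z-k+M^2$, which gives (2). Part (3) follows from (1) and (2).
\end{pf}

\begin{lemma}\label{lem!elliptic}
Let $C$ be a horizontal component of $Z$ with $KC=1$. Then:
\begin{enumerate}
\item[(1)] $\fie(C)=1$ and $\fie(2C)\ge2$;
\item[(2)] $\fie(Z+C)\ge\fie(Z)\ge\fie(Z-C)-1$;
\item[(3)] $\fie(jC+V)\ge\fie(jC)+\fie(V)-j\length(C\cap V)$ for $j\ge1$.
\end{enumerate}
\end{lemma}
\begin{pf}
We have $1+\chi(\Oh_C)=\fie(C)\ge\mu(1)=1$ and $C$ is not rational, so $C$ is a smooth elliptic curve and $\fie(C)=1$. Each connected component of its preimage in $\Yhat$ maps to a coset of an elliptic subgroup $T_0\subset T$, and is contracted by $\Yhat\to T/T_0$. This map is surjective because $f(\Shat)$ is ample. Hence $C^2<0$, and Lemma \ref{lem!phi} gives $\fie(2C)\ge2$.

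A general $2$-form from $T$ is a section of the pullback of $\Oh(K-Z)$ which does not vanish identically on any curve over $C$. After pullback to $\Yhat$, multiplication by it gives injections with finite cokernel
\[\frac{\Oh}{\Oh(-C)}\to\frac{\Oh(K-Z)}{\Oh(K-Z-C)},\qquad
\frac{\Oh(C)}{\Oh}\to\frac{\Oh(K-Z+C)}{\Oh(K-Z)}.\]
Thus $\fie(Z+C)-\fie(Z)\ge0$ and $\fie(Z)-\fie(Z-C)\ge-\fie(C)$, proving (2).

Since $C$ is smooth, $C\cap V$ is locally cut out on $C$ by one element of $\eI_V$. As $\Oh_{jC}$ is Cohen--Macaulay, the same element cuts out a scheme of $j$ times the length on $jC$. Now (3) follows from \eqref{eqn!union}.
\end{pf}

\subsection{Filtering the ramification sheaf}
For an effective divisor $P$, let $\eQ_P\subset\eQ$ be the submodule generated by the differentials of the local sections of $\eI_P$. It contains $\eI_P\eQ$ by the Leibniz rule, and $\eQ_0=\eQ$.

\begin{lemma}\label{lem!graded}
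Let $C$ be a component of $Z$ which has multiplicity $j\ge1$ in $P$. Put $\eG=\eQ_P/\eQ_{P+C}$ and $\delta=\fie(P+C)-\fie(P)$.
\begin{enumerate}
\item[(1)] If $C$ is horizontal and $j\le r$, then $\chi'(\eG)\ge\delta$.
\item[(2)] If $C$ is vertical and $j<m$, then $\chi'(\eG)\ge2\delta-2-p_a(C)$.
\item[(3)] If $C$ is vertical and $m\le j<n$, then $\chi'(\eG)\ge\delta-2$.
\end{enumerate}
\end{lemma}
\begin{pf}
The sheaf $\eL=\eI_P/\eI_{P+C}$ is torsion free of rank $1$ on $C$, and $\chi'(\eL)=\delta$. The sheaf $\eG$ is supported on $C$. We divide it by its maximal subsheaf of finite length, which can only decrease $\chi'$. Identities in $\eG$ can then be checked at general points of $C$, using \eqref{eqn!horizontal} and \eqref{eqn!vertical}. Differentiation induces a $\CC$-linear map $\nabla\colon\eL\to\eG$.

In case (1), $\eG$ is generically free of rank $1$ on $C$ with basis $t^{j-1}dt$, and $\nabla(t^jh)=jh\,t^{j-1}dt$. So $\nabla$ is $\Oh_C$-linear and injective, with finite cokernel.

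In case (2), $\eG$ is generically free with basis $t^{j-1}dt$, $t^jds$. Let $\eG'\subset\eG$ be the image of $\eI_P\eQ$. It is isomorphic to $\eL\otimes\Omega_C$ modulo torsion. The map $\eL\to\eG/\eG'$ induced by $\nabla$ is linear and injective with finite cokernel, so $\chi'(\eG/\eG')\ge\delta$. Next, $\Omega_C$ modulo torsion contains an invertible subsheaf which is $\Omega_C$ on the smooth locus and is generated at each singular point by the differential of a general function. If $g$ is the geometric genus of $C$ and $e_i$ are the multiplicities of its branches at the singular points, this subsheaf has degree
\[2g-2-\sum(e_i-1)\ge-2-p_a(C).\]
Tensoring it with $\eL$ gives $\chi'(\eG')\ge\delta-2-p_a(C)$.

In case (3), $\eG$ is generically free with basis $t^jds$, and $\nabla(t^jh)=(\partial h/\partial s)\,t^jds$. Outside a finite set $\Sigma$, the map $\nabla$ is therefore surjective in the analytic topology, and its kernel is a local system of rank $1$. Since $\eL$ is torsion free, $h^0(\ker\nabla)\le1$. Also $h^2(\ker\nabla)=h^2_c(C\smallsetminus\Sigma,\ker\nabla)\le1$. It follows that $h^0(\eG)\ge h^0(\eL)-1$ and $h^1(\eG)\le h^1(\nabla\eL)\le h^1(\eL)+1$.
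\end{pf}

We now put
\[\psi=\chi'(\eQ/\eQ_W),\qquad\ell=\length(B\cap W),\qquad U=W+2B+D.\]
Note that $\psi=0$ if $v=0$, and that $2b+d\le KU\le z+b$.

\begin{prop}\label{prop!bounds}
We have
\begin{align}
\Del&\ge\fie(Z+B)-d+\psi\qquad\text{if }d\le1,\label{eqn!A}\\
\Del&\ge\fie(Z)+\ell+\fie(U)-\fie(B)+\psi-\fie(W).\label{eqn!B}
\end{align}
If $Z=B$, then $\Del\ge\fie(2Z)+\length(\eQ/\eQ_Z)$.
\end{prop}
\begin{pf}
Let $W'$ be $V$ or $W$. By \eqref{eqn!horizontal} and \eqref{eqn!vertical}, the sheaves $\eQ_W/\eQ_{W'+B}$ and $\eQ_{W'+2B+D}$ have finite length. We pass from $W'+B$ to $W'+2B+D$ by adding one curve at a time. Lemmas \ref{lem!identity} and \ref{lem!graded}(1) give
\[\Del\ge\fie(Z)+\psi+\length(\eQ_W/\eQ_{W'+B})+\fie(W'+2B+D)-\fie(W'+B).\]
This contains the last assertion. For $W'=W$, it gives \eqref{eqn!B} by \eqref{eqn!union}. For $W'=V$ and $d\le1$, it gives \eqref{eqn!A}, because $\fie(Z)-\fie(Z-D)\ge-d$ by Lemma \ref{lem!elliptic}(2).
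\end{pf}

\subsection{The vertical contribution}
\begin{lemma}\label{lem!vertical}
Suppose that $v>0$.
\begin{enumerate}
\item[(1)] We have $\psi\ge1-v$, and $\psi\ge0$ if $v\le2$.
\item[(2)] We have $\psi\ge\fie(W)-2v$. If equality holds, then $W=V$ and $\fie(V)\ge2v$.
\item[(3)] If $v=4$, then $\psi\ge-2$ or $\psi\ge\fie(W)-5$.
\item[(4)] If $v=5$, then $\psi\ge-\fie(V)$.
\end{enumerate}
\end{lemma}
\begin{pf}
We begin with two estimates. First, $\eQ/\eQ_R=\Omega_R$. The reduced curve $R$ has embedding dimension at most $3$, so its singularities are smoothable \cite{Sch}. There are no local-to-global obstructions for reduced curves, so $R$ has a one-parameter smoothing. The relative differentials of this family are flat over the base outside a finite set, so their Euler characteristic on the special fibre is at least that on the general fibre. Therefore
\begin{equation}\label{eqn!reduced}
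\chi'(\eQ/\eQ_R)\ge KR-\chi(\Oh_R)\ge0.
\end{equation}

Secondly, let $P$ be effective and vertical, and let $P'=\min(P,H)$. Near each connected component of the preimage of $R$, multiplication by the function $x_1$ of Section \ref{sec!curves} embeds the pullback of $\Oh_{P-P'}$ in that of $\eI_{P'}/\eI_P$, with finite cokernel. Hence
\begin{equation}\label{eqn!split}
\fie(P)\ge\fie(P')+\fie(P-P').
\end{equation}
Repeated use of \eqref{eqn!split} breaks $N$ into divisors $P\le\min(N,H)$. These have $KP\le2$ because $KN+KH\le v\le5$, so $\fie(P)\ge KP$ by \eqref{eqn!basic}. Thus
\begin{equation}\label{eqn!N}
\fie(W)-\fie(H)\ge\fie(N)\ge KN.
\end{equation}

Assume for now that $R$ is connected, of arithmetic genus $p$. Write $\rho=KR$, $\al=KA$, $\nu=KN$, so that $v=\rho+2\al+\nu$ and $\fie(R)=\rho+1-p$. We pass from $R$ to $H$ in at most $\al$ steps using Lemma \ref{lem!graded}(2), and from $H$ to $W$ in at most $\nu$ steps using Lemma \ref{lem!graded}(3). With \eqref{eqn!reduced} this gives
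\[\psi\ge(\rho+p-1)+\bigl(2\fie(H)-2\fie(R)-(2+p)\al\bigr)+\bigl(\fie(W)-\fie(H)-2\nu\bigr).\]
There are three cases.

(a) $\al=0$, $\rho=1$, $p=0$. Then $W=V=vR$ and $\fie(R)=2$, so $\fie(V)\ge2v$ by \eqref{eqn!split}. We get $\psi\ge\fie(W)-2v\ge0$.

(b) $\al=0$, $\rho+p\ge2$. Then $H=R$, and \eqref{eqn!N} gives $\psi\ge2\rho+p-1-v\ge2-v$. Also
\[\psi\ge\fie(W)-2v+2(\rho+p-1)>\fie(W)-2v.\]

(c) $\al>0$. Then $v\ge3$, $\al\le2$, and $\fie(H)\ge2$ by \eqref{eqn!basic}. We obtain
\[\psi\ge2\fie(H)-\rho-2\al-3+p+\bigl(\fie(W)-\fie(H)-2\nu\bigr).\]
Hence $\psi\ge1-v$ by \eqref{eqn!N}, and $\psi\ge\fie(W)-v-\nu-1>\fie(W)-2v$. If $v=4$ and $\nu=0$, the latter bound reads $\psi\ge\fie(W)-5$. If $v=4$ and $\nu=1$, then $N=R$ has $\fie(N)=2-p$, and \eqref{eqn!N} gives $\psi\ge-2$.

This proves (1)--(3) for connected $R$. All the quantities involved are additive over connected components, so (1) and (2) hold in general. If $R$ is disconnected, adding the inequalities (1) gives $\psi\ge2-v$, and hence (3).

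For (4), if $V=H$ then $W=R$, and $\psi\ge0$ by \eqref{eqn!reduced}. Otherwise \eqref{eqn!split} and \eqref{eqn!basic} give $\fie(V)\ge\fie(H)+\fie(V-H)\ge(v+2)/2$. So $\fie(V)\ge4$, and we conclude by (1).
\end{pf}

Combining \eqref{eqn!B} with \eqref{eqn!basic} and Lemma \ref{lem!vertical}(2), we have
\begin{equation}\label{eqn!C}
\Del\ge\fie(Z)+\ell+\fie(U)-b-2v.
\end{equation}

\subsection{The inequality}
Here we prove Theorem \ref{thm!severi}(1). Since $k\ge4\chi(\Oh_S)$, we have to exclude
\[(k,\Del)=(4,-4),\ (5,-2),\ (8,-8),\ (9,-6),\ (10,-4),\ (11,-2).\]
We use Lemmas \ref{lem!phi} and \ref{lem!gauss} freely. Note that $\mu(u)\ge1$ for $0<u<k$, and $\mu(u)\ge0$ for $0\le u\le k+1$. If $d\le1$, then \eqref{eqn!A} and Lemma \ref{lem!vertical}(1) give
\begin{equation}\label{eqn!D}
\Del\ge\mu(z+b)-\max(1,z-b-1).
\end{equation}

\subsubsection{The cases $k=4,5$}
We may assume $z>0$, since otherwise $\Del=\length\eQ\ge0$. As $z\le k-3$, we have $d\le1$, $\psi\ge0$ and $z+b<k$. So \eqref{eqn!A} gives $\Del\ge0$.

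\subsubsection{The cases $k=8,9,10$}
Let $k=8$ or $9$, so $z\le k-3\le6$. Suppose $d\le1$. If $b\le4$, then $\mu(z+b)\ge0$ and $z-b\le5$, so $\Del\ge-4$ by \eqref{eqn!D}. If $b\ge5$, then $\mu(z+b)\ge-2$, so $\Del\ge-3$. Suppose $d\ge2$. Then $b\ge1$, $b+v\le4$, $\fie(Z)\ge1$ and $\fie(U)\ge0$. Either $b+2v\le6$, or $(b,v)=(1,3)$ and $\fie(U)\ge1$. So \eqref{eqn!C} gives $\Del\ge-5$.

Let $k=10$, so $z\le5$ and $z-b\le4$. If $d\le1$, then $\Del\ge-3$ by \eqref{eqn!D}. If $d\ge2$, then $\fie(Z)\ge2$, $\fie(U)\ge0$ and $b+2v\le5$, so $\Del\ge-3$ by \eqref{eqn!C}.

\subsubsection{The case $k=11$}
We must show that $\Del\ge-1$. We have $z\le6$, and the values of $\mu$ are
\[\begin{array}{c|ccccc}
u&0&1,2&3,\dots,8&9,10&11,12\\\hline
\mu(u)&0&1&2&1&0
\end{array}\]
We also note that
\begin{equation}\label{eqn!three}
\fie(Z)+\ell\ge3\qquad\text{if }b,v>0\text{ and }z\ge4.
\end{equation}
This is clear if $\ell>0$. If $\ell=0$, then $\fie(Z)=\fie(B+D)+\fie(V)$, where both terms are positive and one of them is at least $2$.

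Suppose $d\le1$. Then \eqref{eqn!D} gives $\Del\ge-1$ when $z-b\le2$. It also does so when $z-b=3$, as then $3\le z+b\le9$, and when $z-b=4$, as then $4\le z+b\le8$. By Lemma \ref{lem!gauss}(2), only $(z,b)=(6,1)$ is left.

Suppose $d\ge2$, so that $\fie(Z)\ge2$ and $b+v\le4$. We have $\fie(U)\ge1$, and $\fie(U)\ge2$ if $b\le2$. If $v=0$, then \eqref{eqn!C} gives $\Del\ge3-b\ge-1$. If $v>0$, then \eqref{eqn!C} and \eqref{eqn!three} give $\Del\ge3+\fie(U)-b-2v$. This is at least $-1$ unless $(b,v)=(1,3)$.

In the remaining cases $Z=rC+V$ with $KC=1$, $1\le r\le3$ and $v=6-r$.

If $r=1$, then \eqref{eqn!A} and Lemmas \ref{lem!elliptic}(2) and \ref{lem!vertical}(4) give $\Del\ge\fie(V)-1+\psi\ge-1$.

Let $r\ge2$. Then $\fie(U)\ge2$, so \eqref{eqn!B} gives
\begin{equation}\label{eqn!last}
\Del\ge\fie(Z)+\ell+1+\psi-\fie(W).
\end{equation}
By \eqref{eqn!three} we are done unless $\psi\le\fie(W)-6$, which we now assume. If $r=2$, then $\psi\ge-2$ by Lemma \ref{lem!vertical}(3), and \eqref{eqn!A} gives $\Del\ge2-1-2=-1$. If $r=3$, equality holds in Lemma \ref{lem!vertical}(2), so $W=V$ and $\fie(V)\ge6$. Lemma \ref{lem!elliptic}(3) then gives $\fie(Z)\ge8-3\ell$. Together with $\fie(Z)\ge2$ this implies $\fie(Z)+\ell\ge4$, and \eqref{eqn!last} gives $\Del\ge-1$. This proves part (1) of the theorem.

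\subsection{The case of equality}
Now let $k=6$, so that $\Del=0$, $z\le3$, $v\le2$ and $\psi\ge0$.

\begin{lemma}\label{lem!unramified}
The morphism $\Yhat\to T$ is unramified.
\end{lemma}
\begin{pf}
If $Z=0$, then $\length\eQ=\Del=0$, as required. We assume $Z\ne0$ and show that $\Del>0$. Here $\fie(P)\ge1$ whenever $1\le KP\le5$.

Suppose $d>0$ and $v=0$. Then $Z$ is $2C$, $3C$ or $2C+C'$, with $KC=KC'=1$. We have $\fie(B)\le1$, unless $C$ and $C'$ are disjoint, in which case $\fie(B)=2\le\fie(Z)$. So \eqref{eqn!B} gives $\Del\ge\fie(U)>0$.

Suppose $d>0$ and $v>0$. Then $Z=2C+V$, where $W=V$ is an irreducible curve with $\fie(V)\le2$. We claim that $\fie(Z)+\ell\ge\fie(V)+1$. This is clear if $\ell\ge2$, and follows from Lemma \ref{lem!elliptic}(1) and (3) if $\ell\le1$. Again \eqref{eqn!B} gives $\Del\ge\fie(U)>0$.

Suppose $d=0$. Then \eqref{eqn!A} gives $\Del>0$ unless $Z=B$ and $z=3$. In that case $Z^2\le3/2$, and Proposition \ref{prop!bounds} gives
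\[0=\Del\ge(3-2Z^2)+\length(\eQ/\eQ_Z).\]
Hence $Z^2=3/2$ and $\eQ=\eQ_Z$. On the other hand $K_SM=3$ forces $M^2=1$, so $Z_S^2=1$. Thus $Z_S-\si^*Z$ is a vector of square $-1/2$ in the dual of the lattice spanned by the $(-2)$-curves. In the dual of an irreducible root lattice other than $A_1$, nonzero vectors have square at most $-2/3$. So $Y$ has an $A_1$ point $y$ whose exceptional curve $F$ has $MF=-Z_SF=1$. In particular $Z$ is not Cartier at $y$, and $\eQ_y\ne0$.

Write this singularity as $\CC^2/\pm1$, with coordinates $s,t$. Then $Z$ is given by an odd function $h$, and $f$ by three even functions $x_i$ vanishing at the origin. We have
\[dx_i\wedge dx_j=h\,g_{ij}\,ds\wedge dt,\]
where the $g_{ij}$ define the moving part. Since $MF=1$ and there are no base points (Lemma \ref{lem!gauss}), the linear terms of the $g_{ij}$ span a space of dimension $2$. Since $\eQ_y\ne0$, the quadratic terms of the $x_i$ are linearly dependent, so the quadratic terms of the $hg_{ij}$ span a space of dimension at most $1$. Therefore $h$ has no linear term, and $\eI_Z=(sh,th)$ lies in $\mathfrak m_y^2$. This gives $\eQ_Z\subset\mathfrak m_y\eQ$, which contradicts $\eQ=\eQ_Z$ by Nakayama's lemma.
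\end{pf}

We finish with a theorem of Debarre \cite[Proposition 4.1]{Deb}, which serves the same purpose in \cite{Sev}. It says that an unramified morphism from a normal projective variety to an abelian variety $T$, whose image is geometrically nondegenerate of dimension greater than $\frac12\dim T$, is an embedding followed by an isogeny. An ample divisor is geometrically nondegenerate, so $\Yhat$ embeds in an abelian threefold $T'$ isogenous to $T$. Its stabiliser in $T'$ is finite, so it is ample. By the Lefschetz theorem $\pi_1(\Shat)=\pi_1(\Yhat)=\pi_1(T')$, hence $T'=\Alb(\Shat)$. This completes the proof of Theorem \ref{thm!severi}.\hfill$\square$

\section{Fundamental groups and the characterisation}\label{sec!main}
\subsection{The Albanese map}
\begin{lemma}\label{lem!image}
Let a finite group act on a compact K\"ahler surface $\Shat$ and on a complex torus $T$ of dimension $3$. Let $f\colon\Shat\to T$ be an equivariant map whose image is not contained in a coset of a proper subtorus. Then either $f(\Shat)$ is an ample divisor, or $\Shat$ has an invariant fibration over a curve of genus at least $2$.
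\end{lemma}
\begin{pf}
Let $T_0$ be the identity component of the group of translations preserving $f(\Shat)$. If $f(\Shat)$ is a divisor and $T_0=0$, then it is ample. Otherwise $f(\Shat)/T_0$ is a curve which generates a torus of dimension at least $2$, so it has geometric genus at least $2$. The Stein factorisation gives the required fibration.
\end{pf}

\begin{pfof}{Theorem \ref{thm!rank6}}
Choose a finite \'etale Galois cover $\Shat\to S$ with $\pi_1(\Shat)\isom\ZZ^6$. It is K\"ahler because $b_1$ is even \cite[IV.3]{BHPV}, and its Albanese torus has dimension $3$. An abelian group does not surject onto the fundamental group of a curve of genus at least $2$, so the Albanese image is an ample divisor by Lemma \ref{lem!image}. An irreducible ample divisor in an abelian variety is of general type, hence so is $S$. Now apply Theorem \ref{thm!severi}.
\end{pfof}

\subsection{Recovering the Kulikov pencil}
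From now on $G=\Gam/\La$ again.

\begin{prop}\label{prop!pencil}
Let $D\subset E^3$ be an irreducible ample $G$-invariant divisor with $D^3=162$, on which $G$ acts freely. Then $D$ is one of the hypersurfaces \eqref{eqn!pencil}.
\end{prop}
\begin{pf}
By Lemma \ref{lem!H2}, the class of $D$ is $\sum3m_ip_i$ with positive integers $m_i$. Since $D^3=162m_1m_2m_3$, all $m_i$ are $1$. So $D$ has the same class as $D_0=(b_1b_2b_3=0)$.

The $G$-linearised bundle $\Oh(D-D_0)$ has a unique flat unitary connection, and is therefore given by a character of $\Gam$. Neither $D$ nor $D_0$ contains a fixed point, so this character is trivial on every element of $\Gam$ which fixes a point of $\CC^3$. These include all elements \eqref{eqn!gamma} with $r_1r_2r_3\not\equiv0\bmod3$, which generate $\Gam$. Hence the character is trivial, and $D$ is defined by a trilinear form invariant under \eqref{eqn!action}.

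Such a form is a combination of invariant monomials. If $a_i$ and $b_i$ have exponents $e_i$ and $e'_i$ in a monomial, invariance means that $e_{i+1}\equiv e'_{i+1}-e'_i\bmod3$ for all $i$. All exponents are $0$ or $1$, so $e'_i=1$ implies $e'_{i+1}=1$. This leaves only $b_1b_2b_3$ and $c_1c_2c_3$. Thus $D=\Xhat_t$, where $t\ne0,\infty$ because $D$ is irreducible, and $t^3\ne-1$ because $G$ acts freely.
\end{pf}

\begin{pfof}{Theorem \ref{thm!main}}
Condition (1) implies the others. By Theorem \ref{thm!rank6}, $S$ is of general type, and $q(S)=0$ because $\Gam$ has finite abelianisation.

If (3) holds, then $\chi(\Oh_S)=1$ by Theorem \ref{thm!rank6}, which is (2). If (4) holds, then $b_2=4$ by Proposition \ref{prop!b2}, so $c_2=6$ and $p_g\le1$. If $p_g=1$, then $K^2=18=3c_2$, and $S$ is a ball quotient by \cite{Yau}. This is impossible since $\Gam$ has torsion, so (2) holds again.

Assume (2). Noether's formula and Proposition \ref{prop!b2} give $K_S^2=10-b_2\le6$, so $K_S^2=6$. Let $\Shat$ be the cover corresponding to $\La$. By Theorem \ref{thm!severi}(2) and Lemma \ref{lem!torus}, its canonical model is an ample $G$-invariant divisor $D\subset E^3$. The action on $D$ is free, and $D^3=K_D^2=27\cdot6$. By Proposition \ref{prop!pencil}, the canonical model $D/G$ of $S$ is a Kulikov surface. It is smooth, so it equals $S$.
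\end{pfof}

\subsection{Surjections onto $\Gam$}
\begin{pfof}{Theorem \ref{thm!quotient}}
Let $\Shat\to S$ be the $G$-cover defined by the surjection. We first show that $\Shat$ has no $G$-invariant fibration over a curve of genus $h\ge2$. Suppose it has one, with fibres of genus $g\ge2$, and let $G_0$ be the kernel of the action on the base. The stabiliser of any fibre acts freely on it, so its order divides $g-1$. If $G/G_0$ acts freely on the base, then $g-1\ge|G_0|$ and $h-1\ge|G/G_0|$. If not, then $g-1\ge3|G_0|$, while $h-1\ge\frac13|G/G_0|$ by the Hurwitz formula. In both cases Arakelov's inequality \cite{Bea} gives
\[27K_S^2=K_{\Shat}^2\ge8(g-1)(h-1)\ge8\cdot27,\]
a contradiction.

Since $\pi_1(\Shat)$ surjects onto $\La$, the characters $\omega^{\pm r_i}$ occur in $H^1(\Shat,\CC)$. For each $i$, only one of the two occurs in $H^0(\Omega_{\Shat})$. Indeed, the wedge product of two eigenforms with opposite characters is invariant, so it vanishes because $p_g(S)=0$, and the Castelnuovo--de Franchis theorem would give a fibration as above.

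Let $A_i$ be the quotient of $\Alb(\Shat)$ corresponding to the characters $\omega^{\pm r_i}$. The linear part of the action of $G$ on $A_i$ is by scalar cube roots of unity. So $A_i$ is a power of $E$, and has an equivariant quotient $E$. The three characters are distinct, hence we get an equivariant surjection from $\Alb(\Shat)$ to an abelian threefold. By Lemma \ref{lem!image} the image of $\Shat$ is an ample divisor, and Theorem \ref{thm!severi} shows that $\pi_1(\Shat)\isom\ZZ^6$. The surjection $\pi_1(\Shat)\to\La$ is then an isomorphism. Thus $\pi_1(S)\isom\Gam$, and Theorem \ref{thm!main} applies.
\end{pfof}

\section{A surface with $p_g=1$ and $K^2=12$}\label{sec!example}
Consider the hypersurface of tridegree $(6,3,3)$
\[D\colon(\la_1b_1^2b_2b_3+\la_2b_1c_1c_2c_3+\la_3a_1^2a_2c_3=0)\subset E^3,\]
where the $\la_i$ are general. By \eqref{eqn!action} all three monomials have character $\omega^{r_1-r_3}$, so $D$ is invariant. The first monomial vanishes at no fixed point, so $G$ acts freely on $D$.

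\begin{lemma}
The singularities of $D$ are ordinary double points.
\end{lemma}
\begin{pf}
By Bertini's theorem it is enough to look at points where all three monomials vanish. On each factor at most one of $a_i,b_i,c_i$ is zero at a given point, and it is then a local coordinate.

Suppose $b_1=0$, so that $a_2c_3=0$. If only one of $a_2,c_3$ vanishes, the restriction of the equation to $(b_1=0)$ vanishes to first order, so $D$ is smooth at the point. If both vanish, the quadratic term is a combination of $b_1^2$, $b_1c_3$ and $a_2c_3$ with nonzero coefficients, and has rank $3$.

Suppose $b_1\ne0$ and $c_3=0$. Then $b_2=0$, and the restriction of the equation to $(c_3=0)$ vanishes to first order.

Suppose $b_1c_3\ne0$. Then $c_1c_2=a_1a_2=0$, so one of $a_2,c_2$ vanishes. Hence $b_2\ne0$ and $b_3=0$, and the equation has nonzero derivative along the third factor.
\end{pf}

\begin{pfof}{Theorem \ref{thm!example}}
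Since $D$ is ample, $\pi_1(D)=\La$ by the Lefschetz theorem. The preimage of $D$ in $\CC^3$ is therefore its universal cover, and $\Gam$ acts freely on it. Let $S$ be the minimal resolution of $D/G$. As $D/G$ has only nodes and has ample canonical class, $S$ is minimal of general type and $\pi_1(S)=\Gam$. By adjunction $K_D^2=D^3=324$ and $\chi(\Oh_D)=D^3/6=54$. Dividing by $27$ gives $K_S^2=12$ and $\chi(\Oh_S)=2$. Since $q(S)=0$, we have $p_g(S)=1$.
\end{pfof}

\begin{thebibliography}{BHPV}
\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem[BC]{BC} I. Bauer, F. Catanese, Burniat surfaces I: fundamental groups and moduli of primary Burniat surfaces, arXiv:0909.3699.
\bibitem[BC2]{BC2} I. Bauer, F. Catanese, Inoue type manifolds and Inoue surfaces: a connected component of the moduli space of surfaces with $K^2=7$, $p_g=0$, arXiv:1205.7042.
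\bibitem[Bea]{Bea} A. Beauville, L'in\'egalit\'e $p_g\ge2q-4$ pour les surfaces de type g\'en\'eral, Bull. Soc. Math. France 110 (1982), 343--346.
\bibitem[BL]{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.
\bibitem[BW]{BW} D. Burns, J. Wahl, Local contributions to global deformations of surfaces, Invent. Math. 26 (1974), 67--88.
\bibitem[CC]{CC} T. O. M. Chan, S. Coughlan, Kulikov surfaces form a connected component of the moduli space, Nagoya Math. J. 210 (2013), 1--27; arXiv:1011.5574.
\bibitem[Deb]{Deb} O. Debarre, Fulton--Hansen and Barth--Lefschetz theorems for subvarieties of abelian varieties, J. Reine Angew. Math. 467 (1995), 187--197.
\bibitem[Kul]{Kul} Vik. S. Kulikov, Old and new examples of surfaces of general type with $p_g=0$, Izv. Math. 68 (2004), 965--1008.
\bibitem[Man]{Man} M. Manetti, Surfaces of Albanese general type and the Severi conjecture, Math. Nachr. 261/262 (2003), 105--122.
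\bibitem[MP]{MP} M. Mendes Lopes, R. Pardini, The geography of irregular surfaces, arXiv:0909.5195.
\bibitem[Par]{Par} R. Pardini, The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension, Invent. Math. 159 (2005), 669--672.
\bibitem[Sch]{Sch} M. Schaps, Deformations of Cohen--Macaulay schemes of codimension $2$ and non-singular deformations of space curves, Amer. J. Math. 99 (1977), 669--685.
\bibitem[Sev]{Sev} \emph{A Severi type inequality for surfaces with birational Albanese morphism}, preprint, arXiv:2612.21410 (2026).
\bibitem[Yau]{Yau} S.-T. Yau, Calabi's conjecture and some new results in algebraic geometry, Proc. Nat. Acad. Sci. USA 74 (1977), 1798--1799.
\end{thebibliography}

\end{document}
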